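# The Schur–Toponogov theorem from one Wronskian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Wang's Schur–Toponogov theorem compares the distance from a point to a curve in a Riemannian manifold with the corresponding distance in a model plane. We derive all of its inequalities, for both curvature bounds and every $k$, from one lemma of Sturm type. We also prove its rigidity assertion in full for the upper curvature bound. For the lower bound, we show that the rigidity assertion is false as stated, and we prove it for curves that avoid the cut locus and for minimal geodesics.

## 1. Statements and background

Let $\mathbb S$ be the model plane of constant curvature $k$. Put $\varpi=\pi/\sqrt k$ if $k>0$, and $\varpi=\infty$ otherwise. Curves have unit speed and domain $[0,L]$. A *segment* $[pq]$ is a minimal geodesic, $C(p)$ is the cut locus of $p$, and $\gamma''$ is the covariant acceleration of $\gamma$.

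A point $o$ and a curve $\sigma$ in $\mathbb S$ form a *convex sector* if $[o\sigma(0)]\cup\sigma\cup[\sigma(L)o]$ is a convex curve, that is, it runs once around the boundary of a compact convex set $K$. We allow $o=\sigma(0)$. We also allow $K$ to be a segment, traversed there and back.

Following Wang [W], a $C^2$ curve $\gamma$ in a manifold is *convex to $p$* if:

- **(C1)** For each $s$, the initial direction of some segment $[\gamma(s)p]$ is coplanar with $\gamma'(s),\gamma''(s)$ and has nonnegative inner product with $\gamma''(s)$.
- **(C2)** The development $(\bar p,\bar\gamma)$ is a convex sector. Here $\bar\gamma$ is a unit-speed curve in $\mathbb S$ with $|\bar p\bar\gamma(s)|=|p\gamma(s)|$ and monotone polar angle about $\bar p$.

**Setting.** Let $M$ be a complete Riemannian manifold. Let $\gamma$ in $M$ and $\tilde\gamma$ in $\mathbb S$ be $C^2$ curves, with curvatures $\kappa=|\gamma''|$ and $\tilde\kappa=|\tilde\gamma''|$. For $p\in M$ and $\tilde p\in\mathbb S$, put $\ell=|p\gamma|$ and $\tilde\ell=|\tilde p\tilde\gamma|$. Assume $\ell(0)=\tilde\ell(0)$ and one of the following.

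- **(U)** $\sec_M\le k$, $\kappa\le\tilde\kappa$, $\gamma$ avoids $C(p)$, and $(\tilde p,\tilde\gamma)$ is a convex sector. Put $(r,\rho)=(\ell,\tilde\ell)$.
- **(L)** $\sec_M\ge k$, $\kappa\ge\tilde\kappa$, and $\gamma$ is convex to $p$. Put $(r,\rho)=(\tilde\ell,\ell)$.

The *perimeter condition* is $\ell(0)+\ell(L)+L<2\varpi$. The labels (A1)–(A2.2) below are Wang's.

**Theorem 1.**

- **(A1)** *If $p=\gamma(0)$, then $r(L)\ge\rho(L)$.*

*Under the perimeter condition, the following also hold.*

- **(A2.1)** *If $\ell(L)=\tilde\ell(L)$, then $r\le\rho$ on $[0,L]$.*
- **(A2.2)** *If the angle between $\gamma'(0)$ and some $[\gamma(0)p]$ equals the angle between $\tilde\gamma'(0)$ and $[\tilde\gamma(0)\tilde p]$, then $r\ge\rho$ on $[0,L]$.*
- **(E)** *Equality in (A1), or in (A2.1) at an interior point, forces $\ell=\tilde\ell$ on $[0,L]$. Equality in (A2.2) at $s_0>0$ forces $\ell=\tilde\ell$ on $[0,s_0]$.*

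After replacing $L$ by $s_0$ if necessary, every equality case therefore leads to the situation of the next theorem.

**Theorem 2.** *Assume the perimeter condition and $\ell\equiv\tilde\ell$. In case (L), assume also that $\gamma$ avoids $C(p)$ or is a segment. Then there are segments $[p\gamma(s)]$ whose union is the image of an isometric embedding of $\bigcup_s[\tilde p\tilde\gamma(s)]$ taking $\tilde p$ to $p$ and $\tilde\gamma$ to $\gamma$. In particular, the two unions are isometric in their induced length metrics.*

These statements give Wang's main result [W, Theorem A], with one necessary correction. Wang asserts the conclusion of Theorem 2 in case (L) without the additional assumption. Section 6 gives a counterexample in which $\gamma$ meets $C(p)$ only once. We do not discuss Theorem B of [W], which is the previously known globalization theorem for Alexandrov spaces.

### Previous work

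Schur's theorem [S] and Toponogov's theorem are special cases of Wang's. The chord inequality (A1) under an upper curvature bound has several other treatments. Ni [N] handles spheres by reduction to the Euclidean theorem. Ghomi [G] and Ghomi–Hoisington–Raffaelli–Stavroulakis [GHRS] handle Cartan–Hadamard manifolds by majorization.

Ghomi and Stavroulakis [GS] prove the chord inequality, with rigidity, for curves of finite total curvature and length less than $\varpi$ in CAT($k$) spaces. They use a deformation formula and a refinement of Reshetnyak's majorization theorem, and also give a quicker proof without rigidity. Their spaces and curves may be more singular than ours. On the other hand, in (U) the manifold need not be CAT($k$), and $L$ may exceed $\varpi$.

To my knowledge, the only earlier proof of all of Theorem 1 is Wang's. It repeatedly repositions the model curve. It then uses nested intervals, a countable family of maximal "nice" intervals, and an open–closed argument with several subcases.

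### What is new

We keep the convex curve fixed and use its polar angle $\theta$. For $k=0$, the underlying observation is that
$$w=\frac{r^2-\rho^2}{2\rho}\qquad\text{satisfies}\qquad w_{\theta\theta}+w\ge0 .$$
A convex sector has angle at most $\pi$, which is exactly the range of Sturm comparison for this inequality. For general $k$, this becomes the Wronskian inequality (7), which follows from Cauchy–Schwarz.

Theorem 1 uses only Hessian comparison, first variation, and elementary properties of convex curves. It does not use the theorems of Schur, Toponogov or Reshetnyak.

For geodesics, the method reduces to the differential-inequality proof of Toponogov's theorem; see Karcher [K], and [STW] for a monotone-quotient form. We also use Calabi's barrier [C], and Wang's idea of letting the development serve as the convex curve in case (L).

## 2. Preliminaries

Define $\operatorname{sn}$ by $\operatorname{sn}''+k\operatorname{sn}=0$, $\operatorname{sn}0=0$, $\operatorname{sn}'0=1$. Put $\operatorname{cs}=\operatorname{sn}'$ and $\operatorname{md}t=\int_0^t\operatorname{sn}$. Then $\operatorname{cs}=1-k\operatorname{md}$, and $\operatorname{md}$ is strictly increasing up to $\varpi$.

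**Hessian comparison** [CE, P]. Let $F=\operatorname{md}|p\,\cdot\,|$, let $x\notin C(p)$, and suppose $R=|px|<\varpi$. Then $F$ is smooth near $x$, and
$$\operatorname{Hess}_xF(v,v)\ge\operatorname{cs}R\,|v|^2\qquad\text{if }\sec\le k. \tag{1}$$
The reverse inequality holds if $\sec\ge k$.

**Convex sectors.** Let $(o,\sigma)$ be a convex sector and put $\rho=|o\sigma|$. We use the following standard facts.

- **(S1)** $\rho(0)+\rho(L)+L\le2\varpi$. Subarcs of $\sigma$, in either direction, also form convex sectors with $o$.
- **(S2)** If $K$ is a segment, then $[0,L]$ splits into finitely many intervals with $\rho'=1$ or $\rho'=-1$. Otherwise there are $\alpha\le\beta$ such that $\rho'=1$ on $(0,\alpha)$, $\rho'=-1$ on $(\beta,L)$, and no supporting line at $\sigma(s)$ passes through $o$ for $\alpha<s<\beta$. If $\alpha<\beta$, the polar angle $\theta$ about $o$ increases on $(\alpha,\beta)$ from $0$ to some $\Theta\le\pi$.
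- **(S3)** The angle $\tau$ from a parallel field along $\sigma$ to $\sigma'$, measured toward $K$, is nondecreasing. If $\sigma$ is $C^2$, then $d\tau=|\sigma''|\,ds$.

In (S2), if $K$ has interior and contains the antipode of $o$, it is a lune and $\alpha=\beta$. If it does not contain the antipode, $(\alpha,\beta)$ is the set where $[o\sigma(s)]$ meets the interior of $K$.

Let $T,N$ be the unit tangent and inward normal of $\sigma$. A development may have corners. At an interior corner we let the frame pivot through the supporting lines, with $s$ fixed and $\tau$ increasing. Then $s,\tau,T,N$ are Lipschitz functions of the parameter $s+\tau$, and
$$d\sigma=T\,ds,\qquad DT=N\,d\tau,\qquad DN=-T\,d\tau .$$
Differentials below refer to this parameter. For a function $\varphi$ on $\mathbb S$, write $\varphi'=\langle\nabla\varphi,T\rangle$ and $\varphi_N=\langle\nabla\varphi,N\rangle$. Away from corners, the prime is $d/ds$. At $0$ and $L$ it is the one-sided derivative.

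Put $g=\operatorname{md}\rho$ and $h=-g_N$. Convexity gives $h\ge0$, and $h=\theta'\operatorname{sn}^2\rho>0$ on $(\alpha,\beta)$. Since (1) is an equality in $\mathbb S$,
$$dg'=(1-kg)\,ds-h\,d\tau,\qquad dh=g'\,d\tau,\qquad g'^2+h^2=\operatorname{sn}^2\rho. \tag{2}$$
In particular, as a function of $s$, $g'$ can only jump downward.

For a constant $\theta_*$, the function $y=\operatorname{sn}\rho\,\sin(\theta_*-\theta)$ is a linear coordinate in the standard model of $\mathbb S$. It satisfies $\operatorname{Hess}y=-ky\langle\cdot,\cdot\rangle$ and $\langle\nabla g,\nabla y\rangle=y\operatorname{cs}\rho$. Hence
$$dy'=-ky\,ds+y_N\,d\tau,\qquad g'y'-hy_N=y\operatorname{cs}\rho. \tag{3}$$

## 3. The comparison lemma

**Lemma.** *Let $(o,\sigma)$ be a convex sector, and let $\lambda\ge0$ be a continuous function of $s$ with $\lambda\,ds\le d\tau$. Let $r\ge0$ be 1-Lipschitz, with*
$$r(0)+r(L)+L<2\varpi. \tag{4}$$
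*Suppose that $f=\operatorname{md}r$ is $C^2$ and satisfies*
$$f''+kf\ge1-\lambda H,\qquad\text{where } H=\sqrt{\operatorname{sn}^2r-f'^2}. \tag{5}$$
*Put $u=f-g$. If $u(0)=0$, $u'(0)\ge0$ and $u(L)\le0$, then $u\equiv0$.*

Since $r$ is 1-Lipschitz, (4) passes to subintervals and implies $r<\varpi$. Thus $u$ has the sign of $r-\rho$.

**Proof.** *Step 1: straight pieces.* If $\lambda=0$ on $[a,b]$, then $b-a<\varpi$. Otherwise $k>0$, and $c=\operatorname{cs}r$ satisfies $c''+kc\le0$ there, so
$$c(a)+c(a+\varpi)=\int_a^{a+\varpi}(c''+kc)\operatorname{sn}(s-a)\,ds\le0 .$$
This means $r(a)+r(a+\varpi)\ge\varpi$, contrary to (4).

Now suppose $\lambda=0$ on $[0,b]$ and $u(b)\le0$. By (2) and (5), $\mu=u''+ku$ is a nonnegative measure on $(0,b)$. As $b<\varpi$, the formula
$$u(b)=u'(0)\operatorname{sn}b+\int_{(0,b)}\operatorname{sn}(b-s)\,d\mu$$
forces $u=0$ on $[0,b]$. If $K$ is a segment, this proves the lemma with $b=L$.

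Otherwise $r-\rho$ is nonincreasing on $[0,\alpha]$, so we may take $b=\alpha$. Thus $u=0$ on $[0,\alpha]$. Also $r-\rho$ is nondecreasing on $[\beta,L]$. Hence $u(\beta)\le0$, and $u(\beta)=0$ forces $u=0$ on $[\beta,L]$.

We are done if $\alpha=\beta$. If not, then $u'(\alpha+)\ge0$, because $u'$ can only jump upward, and we restrict to $[\alpha,\beta]$. So we may assume that $h>0$ and $0<\theta<\Theta$ for $0<s<L$.

*Step 2: the Wronskian.* Fix $\theta_*\in(0,\Theta]$, take $y$ as in (3), and put
$$W=u'y-uy'.$$
We work where $\theta\le\theta_*$, so that $y\ge0$. By (2), (5) and $\lambda\,ds\le d\tau$, we have $du'\ge-ku\,ds+(h-H)\,d\tau$. Therefore
$$dW\ge\big[(h-H)y-uy_N\big]\,d\tau. \tag{6}$$
Using (2) and (3) again,
$$\begin{aligned}
h\,dW-W\,dh&\ge y\,\big[h(h-H)-g'u'+u\operatorname{cs}\rho\big]\,d\tau\\
&=y\,\big[\operatorname{sn}^2\rho+u\operatorname{cs}\rho-(f'g'+Hh)\big]\,d\tau .
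\end{aligned}$$
Cauchy–Schwarz gives $f'g'+Hh\le\operatorname{sn}r\operatorname{sn}\rho$. The addition formula gives
$$\operatorname{sn}^2\rho+u\operatorname{cs}\rho-\operatorname{sn}r\operatorname{sn}\rho=\operatorname{md}(r-\rho).$$
Thus
$$\boxed{\;d\Big(\frac Wh\Big)\ \ge\ \frac{y\,\operatorname{md}(r-\rho)}{h^2}\,d\tau\ \ge\ 0.\;} \tag{7}$$

*Step 3: the initial value.* We claim that $\liminf_{s\downarrow0}W/h\ge0$. Since $W(0)=u'(0)y(0)\ge0$, this is clear if $h(0)>0$. If $h(0)=0$, the bracket in (6) is $o(g')$ as $s\downarrow0$:

- If $\rho(0)=0$, then $h,H,y=O(s)$ and $u=O(s^2)$, while $g'\sim s$.
- If $\rho(0)>0$, then $g'(0)=\pm\operatorname{sn}\rho(0)$. The sign is positive, because $dh=g'd\tau$ and $h$ becomes positive. Now $u'(0)\ge0$ forces $H(0)=0$, so the bracket tends to $0$.

So for every $\varepsilon>0$ we have $dW\ge-\varepsilon g'd\tau=-\varepsilon\,dh$ near $0$. Integrating gives $W\ge-\varepsilon h$ there, which proves the claim. By (7),
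$$W\ge0\qquad\text{wherever }\theta\le\theta_*. \tag{8}$$

*Step 4: conclusion.* Given $s\in(0,L)$, take $\theta_*=\theta(s)$. At $s$ we have $y=0$ and $y'=-h/\operatorname{sn}\rho<0$, so (8) gives $u(s)\ge0$. It follows that $u(L)=0$ and $u'(L)\le0$. The hypotheses therefore also hold with the direction of $s$ reversed.

Now take $\theta_*=\Theta$, so that $y>0$ on $(0,L)$. Steps 2 and 3 used only that $y$ is a nonnegative linear coordinate vanishing at $o$, so they apply to this $y$ in both directions. Reversal changes the sign of $W$. Hence $W\equiv0$, and $u=my$ for a constant $m$.

Suppose $m\ne0$. Then $r\ne\rho$ on $(0,L)$, so (7) forces $d\tau=0$. Consequently $\lambda=0$, and $L<\varpi$ by Step 1. But $y=u/m$ is then a nonzero solution of $y''+ky=0$ vanishing at $0$ and $L$, which is impossible. So $u\equiv0$. ∎

## 4. Proof of Theorem 1

Take $(o,\sigma,\lambda)=(\tilde p,\tilde\gamma,\kappa)$ in case (U), and $(o,\sigma,\lambda)=(\bar p,\bar\gamma,\tilde\kappa)$ in case (L). In both cases $\rho=|o\sigma|$. We first check the two differential hypotheses of the lemma.

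**Inequality (5) holds on every subinterval satisfying (4).** There $r<\varpi$ is the distance from a point to a curve $\eta$ of curvature $\lambda$. The curve lies in a manifold with $\sec\le k$, namely $M$ or $\mathbb S$, and avoids the cut locus of the point. The component of $\nabla F$ normal to $\eta'$ has length $H$. So by (1),
$$f''=\operatorname{Hess}F(\eta',\eta')+\langle\nabla F,\eta''\rangle\ge1-kf-\lambda H .$$

**We have $\lambda\,ds\le d\tau$.** In case (U) this says $\kappa\le\tilde\kappa$. In case (L), since $\tau$ is monotone and $\kappa\ge\lambda$, it suffices to show that $d\tau/ds\ge\kappa$ almost everywhere.

On an interval where $\rho'=1$ or $\rho'=-1$, the curve $\gamma$ is a segment, so $\kappa=0$. By (S2), it remains to consider a point $s$ where $h>0$ and $\tau$ is differentiable.

Let $p_\varepsilon$ lie at distance $\varepsilon$ from $p$ on the segment given by (C1). Calabi's barrier $G=\operatorname{md}(\varepsilon+|p_\varepsilon\,\cdot\,|)$ is smooth near $\gamma(s)$, and $G\circ\gamma$ touches $g$ from above at $s$. Thus $\langle\nabla G,\gamma'\rangle=g'$, and the component of $\nabla G$ normal to $\gamma'$ has length $h$. By (C1), $\langle\nabla G,\gamma''\rangle=-\kappa h$. Now (2) and Hessian comparison give
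$$\operatorname{cs}\rho-h\frac{d\tau}{ds}=g''\le(G\circ\gamma)''\le\operatorname{cs}\rho-\kappa h+o(1)\qquad(\varepsilon\to0).$$
Hence $d\tau/ds\ge\kappa$.

We now prove the three inequalities, each with its part of (E).

**(A1).** Here $u(0)=u'(0)=0$. If $r(L)<\rho(L)$, then (S1) gives (4), and the lemma gives a contradiction. If $r(L)=\rho(L)$ and the perimeter condition holds, the lemma gives $u\equiv0$.

**(A2.2).** First variation gives $\ell'(0)=\tilde\ell'(0)$ in case (U), and $\ell'(0)\le\tilde\ell'(0)$ in case (L). In both cases $u'(0)\ge0$.

Suppose $r(s_0)\le\rho(s_0)$. Then $r(s_0)\le\ell(s_0)$, so the perimeter condition gives (4) on $[0,s_0]$. By the lemma, $u=0$ on $[0,s_0]$. This proves both the inequality and its equality case.

**(A2.1).** Here (4) is the perimeter condition, and $u(0)=u(L)=0$. A component $(a,b)$ of $\{u>0\}$ would have $u(a)=u(b)=0$ and $u'(a+)\ge0$, contradicting the lemma. So $u\le0$.

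If $u(s_0)=0$ at an interior point, then $u'(s_0-)\ge0\ge u'(s_0+)$. Since $u'$ can only jump upward, both derivatives vanish. Applying the lemma from $s_0$ toward each endpoint gives $u\equiv0$. ∎

## 5. Proof of Theorem 2

We have $\ell=\tilde\ell=\rho<\varpi$. We seek a linear isometric map $\iota:T_{\tilde p}\mathbb S\to T_pM$ such that
$$\Phi=\exp_p\circ\,\iota\circ\exp_{\tilde p}^{-1}$$
takes $\tilde\gamma$ to $\gamma$ and is an isometric immersion on $\bigcup_s[\tilde p\tilde\gamma(s)]$.

This suffices. Such a map takes each $[\tilde p\tilde\gamma(s)]$ to a segment $[p\gamma(s)]$. Two segments leaving $p$ in different directions can meet again only at a common endpoint in $C(p)$. A failure of injectivity would therefore give $\gamma(s)=\gamma(s')\in C(p)$ with $s\ne s'$, which the hypotheses exclude.

If $K$ is a segment, both curves are radial geodesics, $\rho=|s-s_*|$ for some real $s_*$, and $\gamma(s)=\exp_p((s-s_*)e)$ for a unit vector $e$. The existence of $\iota$ is then clear.

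Otherwise we may assume $(\tilde p,\tilde\gamma)=(o,\sigma)$ in case (L) as well. Indeed, the polar angle of $\tilde\gamma$ is $C^1$ on $(0,L)$, and its derivative has absolute value $\sqrt{1-\rho'^2}/\operatorname{sn}\rho=\theta'$. This is nonzero exactly on $(\alpha,\beta)$, so the derivative has constant sign there. Thus $\tilde\gamma$ is congruent to the development. This congruence does not need the additional assumption of Theorem 2.

### (a) The curve $\gamma$ avoids $C(p)$

On $(\alpha,\beta)$, write $\gamma=\exp_p(\rho\,e(\theta))$, where $e$ is a $C^2$ curve of unit vectors. Put $\Phi(t,\theta)=\exp_p(te(\theta))$. Differentiating $F\circ\gamma=g$ twice gives
$$\big[\operatorname{Hess}F(\gamma',\gamma')-\operatorname{cs}\rho\big]+\big[\langle\nabla F,\gamma''\rangle+\tilde\kappa h\big]=0 .$$
Both brackets are nonnegative in case (U) and nonpositive in case (L), so both vanish. In particular, $\gamma''$ lies in the span of $\gamma'$ and $\nabla F$. In case (U) this is the equality case of Cauchy–Schwarz, and in case (L) it is (C1).

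Consider the Jacobi field $Y=\Phi_\theta$. It satisfies $|Y(\rho)|=\operatorname{sn}\rho$, since both curves have unit speed. Equality in Hessian comparison gives
$$Y=\operatorname{sn}(t)E,\qquad D_tE=0,\qquad |E|=1,\qquad \sec(\Phi_t,E)=k .$$
To recall why: for $\sec\le k$, equality forces $|Y|_{tt}+k|Y|\ge0$ to be an equality. For $\sec\ge k$, it forces equality in the index lemma, applied to $\operatorname{sn}(t)$ times a parallel field.

Since $k$ is an extreme value of the sectional curvature, $R(\Phi_t,E)E=k\Phi_t$. Put $B=D_\theta E+\operatorname{cs}(t)\Phi_t$. Then
$$D_tB=R(\Phi_t,\Phi_\theta)E-k\operatorname{sn}(t)\Phi_t=0 .$$
At $t=0$ we have $E=e_\theta$ and $B=e_{\theta\theta}+e$, which is orthogonal to $e$ and $e_\theta$. So $B$ is everywhere orthogonal to $\Phi_t$ and $E$.

Differentiating $\gamma'=\rho'\Phi_t+\theta'\operatorname{sn}(\rho)E$ shows that the component of $\gamma''$ orthogonal to $\Phi_t$ and $E$ is $\theta'^2\operatorname{sn}(\rho)B$. Hence $B=0$, and $e$ is a unit-speed great circle arc. This defines $\iota$, and $\Phi$ pulls the metric back to $dt^2+\operatorname{sn}^2(t)\,d\theta^2$.

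On $[0,\alpha]$ and $[\beta,L]$, the curve $\gamma$ runs along the unique segments $[p\gamma(\alpha)]$ and $[p\gamma(\beta)]$. So $\Phi\circ\sigma=\gamma$ there too.

### (b) Case (L), with $\gamma$ a segment

Now $K$ is a nondegenerate triangle. Here, and only here, we use the classical Toponogov inequalities [CE], without their equality case.

Fix $s_0\in(0,L)$. Choose a segment $c=[p\gamma(s_0)]$ with initial vector $e_{s_0}$, and let $\tilde c=[o\sigma(s_0)]$. Since $\ell=\tilde\ell$ is differentiable at $s_0$, first variation shows that $c$ meets $\gamma$ at the same angles as $\tilde c$ meets $\sigma$.

For $s\ne s_0$, triangle comparison gives $|\gamma(s)c(t)|\ge|\sigma(s)\tilde c(t)|$, and hinge comparison gives the reverse inequality. First variation at $t=0$ then yields a segment $[p\gamma(s)]$ whose initial vector $e_s$ satisfies
$$\angle(e_s,e_{s_0})=|\theta(s)-\theta(s_0)| .$$
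For $s<s_0<s'$, angle comparison gives $\angle(e_s,e_{s'})\ge\theta(s')-\theta(s)$. So the spherical triangle inequality is an equality for all these triples. The vectors $e_s$ therefore trace one great circle arc, with arclength parameter $\theta$. This defines $\iota$ with $\Phi\circ\sigma=\gamma$.

By Hessian comparison, $|\Phi_\theta|/\operatorname{sn}t$ is nonincreasing along each radial segment. It tends to $1$ as $t\to0$. It also equals $1$ at $t=\rho$, because both curves have unit speed. So it is identically $1$, and $\Phi$ is an isometric immersion. ∎

## 6. The correction in case (L) is necessary

Let $k=0$, and let $M=\mathbb R\times(\mathbb R/2\mathbb Z)$ be the flat cylinder, with coordinates $(x,z)$. Let $p\in M$ and $\tilde p\in\mathbb R^2$ both have coordinates $(-1,0)$. Then $C(p)=\{z=1\}$. Parametrize the following graphs by arclength:
$$\gamma:\ z=1+x^3\ \text{ in }M,\qquad \tilde\gamma:\ z=1-|x|^3\ \text{ in }\mathbb R^2,\qquad -1\le x\le\tfrac12 .$$
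Both are $C^2$, and $\kappa=\tilde\kappa$. The second is the graph of a concave function, so $(\tilde p,\tilde\gamma)$ is a convex sector.

The reflection $z\mapsto2-z$ is an isometry of $M$ fixing $p$. It carries the part of $\gamma$ with $x\ge0$ to the projection of the corresponding part of $\tilde\gamma$. It follows that $\ell\equiv\tilde\ell$, that (C1) holds, and that $\tilde\gamma$ is the development of $\gamma$. So we are in case (L), with equality in (A1).

The curve $\gamma$ meets $C(p)$ only at $q=(0,1)$. Apart from $p$, the segments $[p\gamma(s)]$ lie in $\{0<z<1\}$ when $x<0$, and in $\{1<z<2\}$ when $x>0$. Whichever of the two segments $[pq]$ is chosen, deleting $p$ and $q$ disconnects $\bigcup_s[p\gamma(s)]$.

The model union is a planar convex body, and no two points disconnect it. So the two unions are not even homeomorphic. This refutes the rigidity clause of [W, (A1)] for $\sec\ge k$. Restricting to $|x|\le\frac12$ refutes [W, (A2.3)] for $\sec\ge k$ in the same way.

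The same cylinder explains two other features of Theorem 2.

- "Segment" cannot be replaced by "geodesic". For the closed geodesic $\{x=0,\ -1\le z\le1\}$, the union contains a noncontractible loop, whereas its model is a triangle.
- "Induced metric" must mean the length metric, also in case (U). A slightly shorter symmetric arc of this geodesic avoids $C(p)$, but its endpoints are much closer in $M$ than in the model.
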